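\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QS}{QSym}
\DeclareMathOperator{\NS}{NSym}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\lcm}{lcm}
\def\h{\boldsymbol{h}}
\def\p{\boldsymbol{p}}
\def\x{\boldsymbol{x}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\cleq{\preccurlyeq}
\def\cgeq{\succcurlyeq}
\def\<{\langle}
\def\>{\rangle}

\title{Quasisymmetric Power Sums with Integral Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

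\begin{abstract}
Ballantine, Daugherty, Hicks, Mason, and Niese proved that their type 1 quasisymmetric power sums refine the symmetric power sums, multiply by shuffles, and have a nonnegative triangular monomial expansion. The scaled dual of their basis has integer coefficients, which mirrors the integrality of the characters of the symmetric group. We determine all bases with these properties. There is exactly one for each set of positive integers, and its dual is defined by a two-sided Newton identity. The type 1 basis and its reversal are the only ones that are compatible with the substitutions $x_i\mapsto x_i^d$. We also prove that a quasisymmetric power sum basis and its scaled dual are never both integral, even at a single prime. The classification is obtained by viewing the coefficients as moments and bounding their denominators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
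\tableofcontents

\section{Introduction}

Among the classical bases of the ring $\Sym$ of symmetric functions, the power sums $p_\lambda$ have three properties that concern signs and denominators. They are \emph{positive} and \emph{integral}: their monomial coefficients are nonnegative, and are integers. They are also what we will call \emph{cointegral}: every symmetric function with integer coefficients is an integer combination of the $p_\lambda/z_\lambda$. For a Schur function, the integers in question are character values of the symmetric group. The ring $\QS$ of quasisymmetric functions \cite{Ges} contains $\Sym$ and is dual to the ring $\NS$ of noncommutative symmetric functions \cite{GKLLRT,MR}. It is natural to ask which of the three properties can be kept when the power sums are refined to a basis of $\QS$.

Ballantine, Daugherty, Hicks, Mason, and Niese \cite{BDHMN} studied the scaled duals $\Psi_\alpha$ and $\Phi_\alpha$ of the two noncommutative power sum bases of \cite{GKLLRT}. Their main theorems say that $p_\lambda$ is the sum of the $\Psi_\alpha$, and also of the $\Phi_\alpha$, over the rearrangements $\alpha$ of $\lambda$. Both bases are positive and neither is integral. The type 1 basis $\Psi_\alpha$ is cointegral, and the resulting integers were interpreted for $P$-partition generating functions by Alexandersson and Sulzgruber \cite{AS} and by Liu and Weselcouch \cite{LW}. A positive integral refinement was then found by Aliniaeifard, Wang, and van Willigenburg \cite{AWW} and by Lazzeroni \cite{Laz}. The work closest to ours is that of Liu and Tang \cite{LT}, who parametrized quasisymmetric power sum bases by characters of the shuffle algebra and determined those that are both positive and integral.

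Here we settle the other two pairs of properties. For each set $S$ of positive integers we describe a positive cointegral basis $\Psi^S_\alpha$, whose scaled dual is generated by the solutions $\p_k$ of
\[
n\h_n=\sum_{k\le n,\ k\in S}\p_k\h_{n-k}+\sum_{k\le n,\ k\notin S}\h_{n-k}\p_k .
\]
The empty set gives the type 1 basis. Our main result is that \emph{these are the only positive cointegral quasisymmetric power sum bases} (Theorem~\ref{thm:main}). In \cite[\S3]{BDHMN} the type 1 basis is shown to be unique among its own rescalings; Corollary~\ref{cor:type1} characterizes it, up to reversal, among all quasisymmetric power sum bases. For the last pair, we show that \emph{no such basis is both integral and cointegral} (Theorem~\ref{thm:both}). We do not assume the coproduct rule imposed in \cite{AWW,LT}, because it follows from triangularity and the product rule (Lemma~\ref{lem:f}).

Section~\ref{sec:bases} constructs the bases and states the classification. Section~\ref{sec:tools} shows that positivity makes certain coefficients into moments of a measure, and that cointegrality bounds their denominators. Section~\ref{sec:proof} combines these facts to prove the classification. Section~\ref{sec:integral} treats integral bases and shows that the hypotheses are needed.

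\section{Preliminaries}

We work over $\RR$. As in \cite{BDHMN}, elements of $\NS$ are printed in bold. The letter $q$ always denotes a prime, and $v_q$ is the $q$-adic valuation. A rational number $y$ is \emph{$q$-integral} if $v_q(y)\ge0$, and congruences modulo $q$ are taken among such numbers. For a statement $E$, the symbol $[E]$ is $1$ if $E$ holds and $0$ otherwise.

\subsection{Compositions}

A \emph{composition} $\alpha\vDash n$ is a sequence of positive integers with sum $|\alpha|=n$. We write $\ell(\alpha)$ for its length, $\alpha^r$ for its reverse, and $\widetilde\alpha$ for the partition with the same parts. The concatenation of $\alpha$ and $\beta$ is $(\alpha,\beta)$, and $\alpha\shuffle\beta$ is the multiset of their shuffles. Inside a composition, $a^n$ stands for $n$ parts equal to $a$. Multiplying all parts of $\alpha$ by $d$ gives $d\alpha$.

\begin{notn}[$\aut(\alpha)$, $z_\alpha$, $\pi(\alpha)$, $\binom n\alpha$]
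If $\alpha\vDash n$ has $m_i$ parts equal to $i$, put
\[
\aut(\alpha)=\prod_i m_i!,\qquad z_\alpha=\aut(\alpha)\prod_i\alpha_i,\qquad
\pi(\alpha)=\prod_i(\alpha_1+\dots+\alpha_i),\qquad \binom n\alpha=\frac{n!}{\prod_i\alpha_i!}.
\]
\end{notn}

Each $\frac{\alpha_i}{n}\binom n\alpha$ is a multinomial coefficient, so
\begin{equation}\label{eq:multinomial}
n \ \text{ divides }\ \gcd(\alpha)\binom n\alpha .
\end{equation}

\begin{notn}[{$\alpha\cleq\beta$, $f[\alpha;\beta]$}]
We write $\alpha\cleq\beta$, and say that $\alpha$ \emph{refines} $\beta$, if $\alpha=(\alpha^{(1)},\dots,\alpha^{(\ell(\beta))})$ with $\alpha^{(i)}\vDash\beta_i$. For a function $f$ on compositions we then put $f[\alpha;\beta]=\prod_i f(\alpha^{(i)})$.
\end{notn}

\subsection{Quasisymmetric and noncommutative symmetric functions}

The ring $\QS$ has the basis $M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$, and $p_n=M_{(n)}$. The ring $\NS$ is the free associative algebra on $\h_1,\h_2,\dots$, with $\h_0=1$ and $\Delta\h_n=\sum_i\h_i\otimes\h_{n-i}$. Put $\h_\alpha=\h_{\alpha_1}\cdots\h_{\alpha_\ell}$. Under the pairing $\<M_\alpha,\h_\beta\>=\delta_{\alpha,\beta}$, the product of $\QS$ is dual to $\Delta$ \cite{GKLLRT,MR}. We write $\NS_\ZZ$ for the $\ZZ$-span of the $\h_\alpha$.

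\subsection{Moments and primes}\label{sec:classical}

We use two classical theorems. The first is Hausdorff's \cite[\S VII.3]{Fel}: if $w_{00}=1$ and $w_{ij}=w_{i+1,j}+w_{i,j+1}\ge0$ for all $i,j\ge0$, then $w_{ij}=\int t^i(1-t)^j\,d\mu$ for a unique probability measure $\mu$ on $[0,1]$. We note also that, by Weierstrass approximation, two finite signed measures on $[0,1]$ whose $n$th moments agree for all large $n$ coincide on $(0,1]$.

The second is the prime number theorem for progressions \cite{Dav}: if $\gcd(a,c)=1$, then the sum of $\log q$ over the primes $q\le y$ with $q\equiv c\pmod a$ is $y/\varphi(a)+o(y)$.

\section{Quasisymmetric power sum bases}\label{sec:bases}

The following three conditions are proved for $\Psi_\alpha$ and $\Phi_\alpha$ in \cite[\S\S3, 5]{BDHMN}.

\begin{defn}[quasisymmetric power sum basis, positive, integral, cointegral]
A \emph{quasisymmetric power sum basis} is a basis $\{P_\alpha\}$ of $\QS$ such that
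\begin{enumerate}[(Q1)]
\item $P_\alpha$ is a linear combination of the $M_\beta$ with $\beta\cgeq\alpha$;
\item $p_\lambda=\sum_{\widetilde\alpha=\lambda}P_\alpha$ for every partition $\lambda$;
\item $P_\alpha P_\beta=\dfrac{z_\alpha z_\beta}{z_{(\alpha,\beta)}}\sum_{\gamma\in\alpha\shuffle\beta}P_\gamma$.
\end{enumerate}
It is \emph{positive} if the coefficients in (Q1) are nonnegative, \emph{integral} if they are integers, and \emph{cointegral} if every $M_\beta$ is an integer combination of the $P_\alpha/z_\alpha$.
\end{defn}

\subsection{The coefficient function of a basis}

Put $X_\alpha=P_\alpha/\aut(\alpha)$, so that (Q3) reads $X_\alpha X_\beta=\sum_{\gamma\in\alpha\shuffle\beta}X_\gamma$. The \emph{coefficient function} of the basis is $f(\alpha)=X_\alpha(1,0,0,\dots)$. It satisfies
\begin{equation}\label{eq:shuffle}
f(\varnothing)=f(n)=1\quad(n\ge1),\qquad f(\alpha)f(\beta)=\sum_{\gamma\in\alpha\shuffle\beta}f(\gamma).
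\end{equation}
In particular $f(a^n)=1/n!$. The next lemma is due to Liu and Tang \cite[\S\S4, 5]{LT} when (Q1) is replaced by the deconcatenation rule for the coproduct. The first paragraph of the proof shows that (Q1) is enough.

\begin{lemma}\label{lem:f}
Taking coefficient functions is a bijection from quasisymmetric power sum bases to functions satisfying \eqref{eq:shuffle}. Its inverse is given by
\begin{equation}\label{eq:XM}
X_\alpha=\sum_{\beta\cgeq\alpha}f[\alpha;\beta]M_\beta .
\end{equation}
The basis dual to $\{X_\alpha\}$ consists of the products $\x_\alpha=\x_{\alpha_1}\cdots\x_{\alpha_\ell}$, where the $\x_n$ are defined recursively by
\begin{equation}\label{eq:hx}
\h_n=\sum_{\alpha\vDash n}f(\alpha)\x_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Start with a basis. For nonempty compositions $u_1,\dots,u_k$, let $c(u_1|\cdots|u_k)$ be the coefficient of $M_{(|u_1|,\dots,|u_k|)}$ in $X_{(u_1,\dots,u_k)}$. Let $k\ge2$, take $a>\sum|u_i|$, and let $\beta=(|u_1|,a,|u_2|,\dots,|u_k|)$. Consider the products $X_{(a)}X_{(u_1,\dots,u_k)}$ and $X_{u_1}X_{(a,u_2,\dots,u_k)}$. In both, the only shuffle that refines $\beta$ is $(u_1,a,u_2,\dots,u_k)$, and it occurs once. By (Q1) the two products have the same coefficient of $x_1^{\beta_1}x_2^{\beta_2}\cdots$. In the first product $X_{(a)}=p_a$ must supply $x_2^a$. In the second, the first variable of any monomial of the right factor has exponent at least $a$, so the left factor must supply $x_1^{|u_1|}$. Thus
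\[
c(u_1|\cdots|u_k)=f(u_1)\,c(a|u_2|\cdots|u_k).
\]
The same computation for $X_{(a)}X_{(u_2,\dots,u_k)}$ gives $c(a|u_2|\cdots|u_k)=c(u_2|\cdots|u_k)$. Now \eqref{eq:XM} follows by induction on $k$.

Conversely, let $f$ satisfy \eqref{eq:shuffle}, and define $X_\alpha$ and $\x_n$ by \eqref{eq:XM} and \eqref{eq:hx}. Then $\h_\beta=\sum_{\alpha\cleq\beta}f[\alpha;\beta]\x_\alpha$, so $\{X_\alpha\}$ and $\{\x_\alpha\}$ are dual bases. Let $\Delta'$ be the algebra map with $\Delta'\x_n=\x_n\otimes1+1\otimes\x_n$. The coefficient of $\x_\alpha\otimes\x_\beta$ in $\Delta'\x_\gamma$ is the multiplicity of $\gamma$ in $\alpha\shuffle\beta$. So \eqref{eq:shuffle} gives $\Delta'\h_n=\Delta\h_n$. Hence $\Delta'=\Delta$, and (Q3) follows by duality. Finally $p_\lambda=\prod_iX_{(\lambda_i)}=\aut(\lambda)\sum_{\widetilde\alpha=\lambda}X_\alpha$, which is (Q2).
\end{proof}

\begin{notn}[$\p_n$, $g$]
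Put $\p_n=n\x_n$ and $\p_\alpha=\p_{\alpha_1}\cdots\p_{\alpha_\ell}$, so that $\<P_\alpha,\p_\beta\>=z_\alpha\delta_{\alpha,\beta}$. Define $g$ by $\x_n=\sum_{\beta\vDash n}g(\beta)\h_\beta$.
\end{notn}

We apply the words positive and cointegral to $f$ as well as to its basis. Thus $f$ is positive when $f\ge0$. The coefficient of $P_\alpha/z_\alpha$ in $M_\beta$ is $\<M_\beta,\p_\alpha\>$. So $f$ is cointegral when all $\p_n$ lie in $\NS_\ZZ$, that is, when $|\beta|\,g(\beta)\in\ZZ$ for all $\beta$.

We have $g(n)=1$, and the coefficient of $\x_\alpha$ in $\x_{|\alpha|}$ gives
\begin{equation}\label{eq:inverse}
\sum_{\beta\cgeq\alpha}f[\alpha;\beta]\,g(\beta)=0\qquad(\ell(\alpha)\ge2).
\end{equation}
It follows that a cointegral $f$ takes rational values. In lengths two and three, \eqref{eq:inverse} says
\begin{equation}\label{eq:small}
g(i,j)=-f(i,j),\qquad g(i,j,k)=f(i,j)f(i+j,k)+f(j,k)f(i,j+k)-f(i,j,k).
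\end{equation}
The \emph{reversal} $f^r(\alpha)=f(\alpha^r)$ also satisfies \eqref{eq:shuffle}, and reversing $f$ reverses $g$. So reversal preserves positivity and cointegrality.

\subsection{Two-sided type 1 quasisymmetric power sums}

\begin{defn}[$f^S$, $\Psi^S_\alpha$]
Let $S$ be a set of positive integers. If $\alpha=(\beta,\gamma)$, where every part of $\beta$ and no part of $\gamma$ lies in $S$, put
\[
f^S(\alpha)=\frac{\prod_i\alpha_i}{\pi(\beta^r)\,\pi(\gamma)} .
\]
Here $\beta$ or $\gamma$ may be empty. For all other $\alpha$ put $f^S(\alpha)=0$. Define
\[
\Psi^S_\alpha=\aut(\alpha)\sum_{\delta\cgeq\alpha}f^S[\alpha;\delta]M_\delta .
\]
\end{defn}

Then $\Psi^\varnothing_\alpha$ is the type 1 power sum $\Psi_\alpha$ of \cite{BDHMN}, and reversal replaces $S$ by its complement. The definition joins the type 1 basis to its reversal in the manner of the ordered partition construction \cite[Theorem 5.7]{LT}. What we need to add is that the result is cointegral. It is convenient to work with a larger family.

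\begin{lemma}\label{lem:newton}
Fix $\epsilon_1,\epsilon_2,\ldots\in[0,1]$. Given $\alpha$, let $Y_1,\dots,Y_\ell$ be independent, with $\Pr(|Y_i|\le t)=t^{\alpha_i}$ for $0\le t\le 1$, and with $Y_i$ negative with probability $\epsilon_{\alpha_i}$, independently of $|Y_i|$. Then $f(\alpha)=\Pr(Y_1<\dots<Y_\ell)$ satisfies \eqref{eq:shuffle}, and
\begin{equation}\label{eq:newton}
n\h_n=\sum_{k=1}^n\bigl(\epsilon_k\,\p_k\h_{n-k}+(1-\epsilon_k)\,\h_{n-k}\p_k\bigr).
\end{equation}
If $\epsilon_k=[k\in S]$ for all $k$, then $f=f^S$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:shuffle} holds because the variables are independent and almost surely distinct. Let $\alpha\vDash n$. The variable $-\log|Y_i|$ is exponential with rate $\alpha_i$. So $|Y_i|$ is the largest absolute value with probability $\alpha_i/n$. By lack of memory, this event is independent of the relative order of the other absolute values, and it is also independent of the signs. In an increasing sequence, the term of largest absolute value is either first and negative or last and positive. Therefore
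\[
nf(\alpha)=\epsilon_{\alpha_1}\alpha_1f(\alpha_2,\dots,\alpha_\ell)+(1-\epsilon_{\alpha_\ell})\alpha_\ell f(\alpha_1,\dots,\alpha_{\ell-1}).
\]
Multiplying by $\x_\alpha$ and summing gives \eqref{eq:newton}.

If $\epsilon_k=[k\in S]$, the signs are fixed. Then $f(\alpha)=0$ unless $\alpha=(\beta,\gamma)$ as in the definition, and in that case $f(\alpha)=f(\beta)f(\gamma)$. The displayed recursion gives $f(\beta)=\prod\beta_i/\pi(\beta^r)$ and $f(\gamma)=\prod\gamma_i/\pi(\gamma)$.
\end{proof}

\begin{notn}[$\lp_S$]
Put $\lp_S(n)=n$, and for $\beta\vDash n$ of length $\ell\ge2$ put
\begin{equation}\label{eq:lp}
\lp_S(\beta)=[n-\beta_\ell\in S]\,\lp_S(\beta_1,\dots,\beta_{\ell-1})+[n-\beta_1\notin S]\,\lp_S(\beta_2,\dots,\beta_\ell).
\end{equation}
This is a nonnegative integer. For $S=\varnothing$ it is the last part of $\beta$.
\end{notn}

\begin{thm}\label{thm:exist}
For every $S$, the $\Psi^S_\alpha$ form a positive cointegral quasisymmetric power sum basis, and
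\[
p_\lambda=\sum_{\widetilde\alpha=\lambda}\Psi^S_\alpha,\qquad
M_\alpha=\sum_{\beta\cgeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}\lp_S[\alpha;\beta]\,\frac{\Psi^S_\beta}{z_\beta}.
\]
Different sets $S$ give different bases.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:f} and~\ref{lem:newton} give a positive quasisymmetric power sum basis. Write $\p^S_n$ for its dual generators. Solving \eqref{eq:newton} by induction gives
\begin{equation}\label{eq:pS}
\p^S_n=\sum_{\beta\vDash n}(-1)^{\ell(\beta)-1}\lp_S(\beta)\h_\beta ,
\end{equation}
and the expansion of $M_\alpha$ follows by duality. For $k\ge2$, the number $(k+1)f^S(1,k)=[1\in S]+k[k\notin S]$ determines whether $1$ and $k$ belong to $S$.
\end{proof}

\begin{example}
For $S=\{2\}$ we have
\begin{align*}
\Psi^S_{213}&=M_{213}+M_{33}+\tfrac34M_{24}+\tfrac34M_6, & \Psi^S_{123}&=M_{123}+M_{15}, & \Psi^S_{132}&=M_{132}+\tfrac34M_{42},\\
\Psi^S_{231}&=M_{231}+M_{51}+\tfrac14M_{24}+\tfrac14M_6, & \Psi^S_{321}&=M_{321}+M_{33}, & \Psi^S_{312}&=M_{312}+\tfrac14M_{42},
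\end{align*}
and these add up to $p_{321}$. On the dual side,
\[
\p^S_4=4\h_4-\h_{31}-3\h_{13}-2\h_{22}+\h_{112}+3\h_{121}-\h_{1111}.
\]
\end{example}

\subsection{There are no other positive cointegral bases}

\begin{thm}\label{thm:main}
A quasisymmetric power sum basis is positive and cointegral if and only if it equals $\{\Psi^S_\alpha\}$ for a set $S$ of positive integers.
\end{thm}

\begin{cor}\label{cor:type1}
For a positive cointegral quasisymmetric power sum basis, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item It is the type 1 basis or its reversal.
\item Every $M_\beta$ with $\beta\cgeq\alpha$ occurs in $P_\alpha$.
\item $P_\alpha(x_1^d,x_2^d,\dots)=P_{d\alpha}$ for all $\alpha$ and all $d\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of the corollary]
By Theorem~\ref{thm:main} we have $f=f^S$, and (i) says that $S$ or its complement is empty. In that case (ii) and (iii) are visible from the definition. If $a\in S$ and $b\notin S$, then $f^S(b,a)=0$, so (ii) implies (i). Finally, $f^S(d\alpha)=f^{S'}(\alpha)$ with $S'=\{j:dj\in S\}$. So (iii) gives $S'=S$, and hence $d\in S$ if and only if $1\in S$.
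\end{proof}

The next two sections prove the ``only if'' part of Theorem~\ref{thm:main}.

\section{Consequences of positivity and cointegrality}\label{sec:tools}

\subsection{Positive coefficients as moments}

Let $f$ be positive. Consider a finite set whose elements have positive integer sizes. Give each linear order on it the probability $f(\alpha)$, where $\alpha$ lists the sizes in that order. By \eqref{eq:shuffle} this defines a random order. Moreover, its restrictions to disjoint subsets are independent, and are distributed by the same rule. In particular,
\begin{equation}\label{eq:vanish}
\text{if $f(k,b)=0$, then $f(\alpha)=0$ whenever a part $k$ precedes a part $b$ in $\alpha$.}
\end{equation}
The next lemma is an exchangeability argument of de Finetti's type; compare \cite[\S VII.4]{Fel} and \cite{Gne}.

\begin{lemma}\label{lem:random}
Let $f$ be positive, and fix $a\ge1$.
\begin{enumerate}[\rm(a)]
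\item For each $b$ there is a probability measure $\mu_{a,b}$ on $[0,1]$ with
\[
i!\,j!\,f(a^i,b,a^j)=\int t^i(1-t)^j\,d\mu_{a,b}(t)\qquad(i,j\ge0).
\]
The measure $\mu_{a,a}$ is uniform.
\item The random order on $\{1,\dots,\ell\}$ with sizes $\alpha_1,\dots,\alpha_\ell$ can be coupled with independent variables $T_i$ of laws $\mu_{a,\alpha_i}$ so that, almost surely, $i$ precedes $j$ whenever $T_i<T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shuffling $(a^i,b,a^j)$ with $(a)$ shows that the left side satisfies the hypothesis of Hausdorff's theorem. For $b=a$ the $n$th moment is $1/(n+1)$.

(b) Adjoin disjoint sets $A_1,\dots,A_\ell$, each consisting of $N$ elements of size $a$, and let $A$ be their union. Let $U_i$ and $V_i$ be the proportions of $A_i$ and of $A$ that precede $i$. The $U_i$ are independent. By (a),
\[
\Pr(NU_i=k)=\binom Nk\int t^k(1-t)^{N-k}\,d\mu_{a,\alpha_i}(t),
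\]
so the law of $U_i$ tends to $\mu_{a,\alpha_i}$ as $N\to\infty$. The law of the order is invariant under permutations of $A$. Hence, given $V_i$, the variable $NU_i$ is hypergeometric with mean $NV_i$, and the expectation of $(U_i-V_i)^2$ is at most $1/(4N)$. If $j$ precedes $i$, then $V_j\le V_i$, and this is a closed condition. Any weak limit point of the joint law of $(V_1,\dots,V_\ell)$ and the order on $\{1,\dots,\ell\}$ is therefore a coupling as required.
\end{proof}

We record two cases of (b). If $\mu_{a,\alpha_i}$ has atoms for at most one index $i$, there are no ties, and so
\begin{equation}\label{eq:noties}
f(\alpha)=\Pr(T_1<\dots<T_\ell).
\end{equation}
If $G$ is the distribution function of $\mu_{a,b}$, then the probability that $n$ elements of size $b$ all precede one element of size $a$ is
\begin{equation}\label{eq:swap}
n!\,f(b^n,a)=\int_0^1G(t)^n\,dt .
\end{equation}

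\subsection{Denominators of cointegral coefficients}

Part (a) of the following lemma is in the spirit of Hazewinkel's work on integral primitives and generators \cite{Haz1,Haz2}.

\begin{lemma}\label{lem:gcd}
Let $f$ be cointegral.
\begin{enumerate}[\rm(a)]
\item The integer $|\beta|\,g(\beta)$ is divisible by $\gcd(\beta)$. Consequently $f_d(\alpha)=f(d\alpha)$ is cointegral for every $d\ge1$.
\item If $\alpha\vDash n$, then $\binom n\alpha f(\alpha)\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\beta=d\gamma\vDash n$, and let $E_i$ be the $i$th elementary symmetric function of the monomials of $M_\gamma$. It has integer coefficients. Newton's identities show that it is quasisymmetric, and that
\[
M_\beta=(-1)^{d-1}dE_d+\sum_{i=1}^{d-1}(-1)^{i-1}E_iM_{(d-i)\gamma}.
\]
By (Q3), $\p_n$ pairs to zero with any product of two elements of positive degree. Hence $ng(\beta)=\<M_\beta,\p_n\>=\pm d\<E_d,\p_n\>\in d\ZZ$. The function $f_d$ satisfies \eqref{eq:shuffle}, and by \eqref{eq:inverse} the function that plays the role of $g$ for it is $\gamma\mapsto g(d\gamma)$.

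(b) By (a) and \eqref{eq:multinomial}, $\binom n\beta g(\beta)\in\ZZ$. For $\ell(\alpha)\ge2$, equation \eqref{eq:inverse} gives
\[
\binom n\alpha f(\alpha)=-\sum_{\beta\cgeq\alpha,\ \ell(\beta)\ge2}\binom n\beta g(\beta)\prod_i\binom{\beta_i}{\alpha^{(i)}}f(\alpha^{(i)}),
\]
and the claim follows by induction on $\ell(\alpha)$.
\end{proof}

\begin{notn}[$\nu_a(c,j)$]
For cointegral $f$ and positive integers $a,c,j$, define the integer
\[
\nu_a(c,j)=\sum_{\gamma\vDash j}\binom j\gamma(c+ja)\,g(c,a\gamma).
\]
\end{notn}

By Lemma~\ref{lem:gcd}(a) and \eqref{eq:multinomial}, $\nu_a(c,j)$ is divisible by $\gcd(c,ja)$. Put $c_n=b+na$ and $w_n=n!\,f(b,a^n)$. The coarsenings of $(b,a^n)$ are the compositions $(c_i,a\gamma)$ with $\gamma\vDash n-i$, so \eqref{eq:inverse} becomes
\begin{equation}\label{eq:rec}
c_nw_n=-\sum_{i=0}^{n-1}\binom ni\nu_a(c_i,n-i)\,w_i\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:lcm}
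Let $f$ be cointegral and $\gcd(a,b)=1$. Then the denominators of $n!\,f(b,a^n)$ and $n!\,f(a^n,b)$ divide $\lcm(b+a,b+2a,\dots,b+na)$.
\end{lemma}

\begin{proof}
By reversal it suffices to treat $w_n$. Iterating \eqref{eq:rec} writes $w_n$ as a sum of terms
\[
\pm\binom{n}{d_1,\dots,d_k}\prod_{s=1}^k\frac{\nu_a(c_{n_{s-1}},d_s)}{c_{n_s}},\qquad 0=n_0<\dots<n_k=n,\quad d_s=n_s-n_{s-1}.
\]
Fix a nonzero term. By Legendre's formula, its $q$-adic valuation is the sum over $Q=q,q^2,\dots$ of
\[
\Bigl\lfloor\sum_s\{d_s/Q\}\Bigr\rfloor+\#\{s:Q\mid\nu_a(c_{n_{s-1}},d_s)\}-\#J_Q,\qquad J_Q=\{s\ge1:Q\mid c_{n_s}\},
\]
where $\{d_s/Q\}$ is a fractional part. This is nonnegative if $J_Q$ is empty, so it is enough to show that it is always at least $-1$.

Let $s<s'$ be consecutive elements of $J_Q$. Then $q\nmid a$, because $a$ and $b$ are coprime. Hence $Q$ divides $d_{s+1}+\dots+d_{s'}$. If $s'=s+1$, then $Q$ divides $\nu_a(c_{n_s},d_{s+1})$. Otherwise $Q\nmid d_{s+1}$, and so $\{d_{s+1}/Q\}+\dots+\{d_{s'}/Q\}\ge1$. Thus each of the $\#J_Q-1$ consecutive pairs adds at least $1$ to the first two summands.
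\end{proof}

We call $f$ \emph{admissible} if it is positive and cointegral. If $f$ is admissible, so are $f^r$ and $f_d$.

\begin{lemma}\label{lem:sep}
Let $f$ be admissible and $f(k,a)=0$. Then $q$ divides $\nu_a(kq,j)$ for every prime $q$ and every $j\ge1$. In particular $q$ divides $(kq+a)f(kq,a)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:inverse} to $\alpha=(k^q,a^j)$. By \eqref{eq:vanish}, a coarsening contributes only if it merges no $k$ with an $a$. Multiplying by $q!\,j!\,|\alpha|$ gives
\[
\sum_{\beta\vDash q}\sum_{\gamma\vDash j}\binom q\beta\binom j\gamma|\alpha|\,g(k\beta,a\gamma)=0 .
\]
The terms with $\beta=(q)$ add up to $\nu_a(kq,j)$, and all the others are divisible by $q$. The last statement is the case $j=1$, by \eqref{eq:small}.
\end{proof}

\subsection{Moments with small denominators}

The next lemma uses the classical device of integrating an integer polynomial that is small on $[0,1]$, as in the Gelfond--Schnirelman method \cite[Ch.~10]{Mon}. For related rationality criteria, which go back to P\'olya, see \cite{CDT}.

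\begin{lemma}\label{lem:polya}
Let $\mu$ be a probability measure on $[0,1]$, and let $\Pi$ be a polynomial of degree $D$. Suppose that the numbers $u_n=\Pi(n)\int t^n\,d\mu$ are rational, and that the least common denominator $d_n$ of $u_0,\dots,u_n$ satisfies
\[
\log d_n\le\tfrac34n+o(n),\qquad v_2(d_n)=o(n).
\]
Then $u_n=U(n)$ for all large $n$, where $U$ is a rational polynomial of degree at most $D$.
\end{lemma}

\begin{proof}
Define a linear functional on polynomials by $\Lambda(\phi)=\int\Pi(t\frac d{dt})\phi\,d\mu$, so that $\Lambda(t^n)=u_n$. Let $W=t^2(1-t)^2(2t-1)$. With $y=2t-1$ we have $W=y(1-y^2)^2/16$, so the maximum of $|W|$ on $[0,1]$ is $5^{-5/2}$. For $0\le j\le4$ it follows that $\Lambda(t^jW^k)=O(k^D5^{-5k/2})$. Since $\frac{15}4<\frac52\log5$, the integer $d_{5k+4}\Lambda(t^jW^k)$ tends to $0$. Hence $\Lambda(t^jW^k)=0$ for $0\le j\le4$ and all $k\ge k_0$, for some $k_0$.

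These polynomials span the ideal generated by $W^{k_0}$. So $u_n$ satisfies a linear recurrence with characteristic roots $0$, $1$, and $\frac12$. Thus $u_n=U(n)+2^{-n}V(n)$ for large $n$, with rational polynomials $U$ and $V$. If $V\neq0$, then $v_2(u_n)\le-n+O(\log n)$, contrary to the hypothesis. Finally $|u_n|\le|\Pi(n)|$ bounds the degree of $U$.
\end{proof}

\section{The classification of positive cointegral bases}\label{sec:proof}

Throughout this section $f$ is admissible. We sort the positive integers into three classes, according to where an element of that size falls among the elements of size $1$, and then treat each class in turn.

\subsection{Left, central, and right parts}

\begin{prop}\label{prop:three}
For each $k$, the measure $\mu_{1,k}$ is the point mass $\delta_0$, or is the point mass $\delta_1$, or has distribution function
\[
G_k(t)=\sum_{j=1}^k\gamma_{k,j}\binom kjt^j\qquad(0\le t\le1)
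\]
with integers $\gamma_{k,j}$.
\end{prop}

\begin{proof}
Let $w_n=n!\,f(1^n,k)$ be the $n$th moment. By Lemma~\ref{lem:gcd}(b), $\binom{n+k}kw_n\in\ZZ$. By Lemma~\ref{lem:polya}, this integer equals $U(n)$ for large $n$, where $\deg U\le k$. Then $U$ takes integer values at all integers, and the $k$th difference $A$ of $U$ is an integer. Partial fractions give, for large $n$,
\begin{equation}\label{eq:partial}
w_n=A+\sum_{j=1}^k\gamma_{k,j}\binom kj\frac j{n+j},\qquad\gamma_{k,j}=(-1)^{j-1}U(-j).
\end{equation}
By Section~\ref{sec:classical}, $\mu_{1,k}$ equals $A\delta_1+G_k'(t)\,dt$ on $(0,1]$. The masses of $\{0\}$, $(0,1)$, and $\{1\}$ are therefore nonnegative integers with sum $1$.
\end{proof}

\begin{notn}[$L$, $C$, $R$]
Let $L$ be the set of $k$ with $\mu_{1,k}=\delta_0$, let $R$ be the set of $k$ with $\mu_{1,k}=\delta_1$, and let $C$ consist of the remaining positive integers.
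\end{notn}

Thus $1\in C$. Also $k\in L$ means $f(1,k)=0$, and $k\in R$ means $f(k,1)=0$. Reversal exchanges $L$ and $R$ and replaces $t$ by $1-t$. If $k\in L$, then Lemma~\ref{lem:sep} for $f^r$ shows that $q$ divides $(kq+1)f(1,kq)$. Therefore
\begin{equation}\label{eq:LR}
k\in L\ \Longrightarrow\ kq\notin R\quad\text{for every prime $q$.}
\end{equation}

\subsection{The central parts}

\begin{lemma}\label{lem:appell}
Let $k\in C$, let $q>k$ be prime, and let $0\le r<k$. Then $f(1^r,q)$ is $q$-integral, and
\[
\gamma_{k,k-r}\equiv(-1)^r\gamma_{k,k}\,r!\,f(1^r,q)\pmod q .
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:partial} now holds for all $n\ge0$, with $A=0$. It shows that $f(1^i,k)$ is $q$-integral for $i<q-k$. It also shows that $y_r=q\,f(1^{q-k+r},k)$ is $q$-integral, and that only the term $j=k-r$ contributes to $y_r$ modulo $q$. Wilson's theorem gives $(q-j)!\,(j-1)!\equiv(-1)^j$, so
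\[
y_r\equiv(-1)^{k-r}\frac{k!}{r!}\,\gamma_{k,k-r}\pmod q .
\]
Next, \eqref{eq:rec} for the reversal of $f$, with $a=1$, provides integers $\nu'(c,j)$ such that
\[
(b+n)f(1^n,b)=-\sum_{i<n}\frac{\nu'(b+i,n-i)}{(n-i)!}f(1^i,b)\qquad(b,n\ge1).
\]
Take $b=k$ and $n=q-k+r$ with $1\le r<k$, and multiply by $q$. Since $n<q$, we obtain
\[
(q+r)y_r\equiv-\sum_{i<r}\frac{\nu'(q+i,r-i)}{(r-i)!}\,y_i\pmod q .
\]
The case $b=q$ says that the numbers $f(1^r,q)$ satisfy this same recursion, starting from $f(q)=1$. As $q+r$ is prime to $q$, they are $q$-integral, and $y_r\equiv y_0f(1^r,q)$. This is the stated congruence.
\end{proof}

\begin{prop}\label{prop:center}
Either $G_k(t)=t^k$ for all $k\in C$, or $G_k(t)=1-(1-t)^k$ for all $k\in C$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:appell} holds for all large $q$. So $\gamma_{k,k}=0$ would force $G_k=0$, which is impossible. For the same reason the rational number $\rho_r=(-1)^r\gamma_{k,k-r}/\gamma_{k,k}$ is the same for all $k\in C$ with $k>r$. If there is a $\xi$ with $\rho_r=\xi^r$ whenever $\rho_r$ is defined, then
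\begin{equation}\label{eq:xi}
G_k(t)=\gamma_{k,k}\bigl((t-\xi)^k-(-\xi)^k\bigr)\qquad(k\in C).
\end{equation}
Since $G_k(1)=1$, it suffices to find such a $\xi$ in $\{0,1\}$. By Lemma~\ref{lem:appell}, we may take $\xi=0$ if $L$ contains infinitely many primes, and $\xi=1$ if $R$ does. So assume that all large primes lie in $C$, and put $\xi=\rho_1$.

\emph{Step 1: $\rho_r=\xi^r$ for all $r$.} Let $k\in C$ be an odd prime, and write $G_k(t)=\gamma_{k,k}t^k\Theta(1/t)$, where
\[
\Theta(z)=\sum_{r<k}\binom kr\rho_r(-z)^r .
\]
Fix $r$ with $2\le r<k$. Let $q$ be a large prime with $q\equiv1-r\pmod k$, and put $n=(q+r-1)/k$. None of $1+k,\dots,1+nk$ is divisible by $q$, because $1+nk<2q$ and $q\not\equiv1\pmod k$. By \eqref{eq:swap} and Lemma~\ref{lem:lcm}, $\int_0^1G_k^n\,dt$ is $q$-integral. The polynomial $G_k^n$ has integer coefficients and degree $q+r-1<2q-1$. So its coefficient of $t^{q-1}$ is divisible by $q$.

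That coefficient is $\gamma_{k,k}^nE(n)$, where $E(y)\in\QQ[y]$ is the coefficient of $z^r$ in $\Theta(z)^y$. Since $n\equiv(r-1)/k\pmod q$ and there are infinitely many such $q$, we get $E((r-1)/k)=0$. The coefficient of $z^r$ in $\bigl((1-\xi z)^k\bigr)^{(r-1)/k}$ is also zero. As $(r-1)/k\ne0$, it follows that if $\Theta\equiv(1-\xi z)^k$ modulo $z^r$, then the same holds modulo $z^{r+1}$. It does hold modulo $z^2$. Hence $\rho_r=\xi^r$ for $r<k$, and $k$ can be arbitrarily large.

\emph{Step 2: $\xi\in\{0,\frac12,1\}$.} Write $\xi=u/(u+v)$ with coprime integers $u,v$ and $u+v>0$. For odd $k\in C$, equation \eqref{eq:xi} and $G_k(1)=1$ give
\[
\gamma_{k,1}=\gamma_{k,k}\,\xi^{k-1}=\frac{(u+v)u^{k-1}}{u^k+v^k}.
\]
This is an integer, so $u^k+v^k$ divides $u+v$ for arbitrarily large odd $k$. If $|u|$ or $|v|$ exceeded $1$, then $|u|\ne|v|$ and $|u^k+v^k|$ would tend to infinity. So $|u|,|v|\le1$.

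\emph{Step 3: $\xi\ne\frac12$.} Suppose $\xi=\frac12$. Then $C$ contains no even $k$, since \eqref{eq:xi} would give $G_k(1)=0$. Reversing $f$ if necessary, assume $2\in L$. By \eqref{eq:LR} and induction, all even numbers lie in $L$. Choose $k\in C$ with $k\equiv3\pmod4$. Then $f(1,k+1)=0$, and $f(2,k)=1$ by \eqref{eq:noties}. From $G_k=\frac12(1+(2t-1)^k)$ we compute
\[
f(1,1,k)=\frac12\int_0^1t^2\,dG_k=\frac{k+1}{4(k+2)} .
\]
Now \eqref{eq:small} gives $(k+2)g(1,1,k)=(k+3)/4$, which is not an integer.
\end{proof}

\subsection{The right parts}

\begin{defn}[oriented]
An admissible $f$ is \emph{oriented} if $G_k(t)=t^k$ for all $k\in C$, and $2\notin R$.
\end{defn}

\begin{prop}\label{prop:right}
Either $f$ or its reversal is oriented. If $f$ is oriented, then $R$ is empty.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:center}, after a reversal we may assume that $G_k=t^k$ for all $k\in C$. We first prove two statements under this assumption.

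(i) \emph{Every multiple of an element of $R$ lies in $R$.} If $k\in R$, then $q$ divides $(kq+1)f(kq,1)$ by Lemma~\ref{lem:sep}. This number is $kq+1$ if $kq\in L$, and is $1$ if $kq\in C$. So $kq\in R$.

(ii) \emph{If $k\in C$ and $k\ge2$, then $2k\notin R$.} By \eqref{eq:small} and \eqref{eq:noties},
\begin{align*}
2(k+2)\,g(1,1,k)&=(k+2)f(2,k)+\frac{2k(k+2)}{k+1}f(1,k+1)-k,\\
2(2k+1)\,g(k,k,1)&=(2k+1)f(2k,1)+\frac{2(2k+1)}{k+1}f(k,k+1)-1 .
\end{align*}
Both left sides are even integers, and $(k+2)f(2,k)$ is an integer. Since $k+1$ does not divide $2k(k+2)$, the first line shows that $k+1\notin R$. Hence $f(k,k+1)$ is $0$ or $(k+1)/(2k+1)$. The second line then shows that $(2k+1)f(2k,1)$ is odd, so $2k\notin R$.

If $C\ne\{1\}$, then (i) and (ii) give $2\notin R$. If $C=\{1\}$, our assumption holds for both $f$ and its reversal, and one of them has $2\notin R$. This proves the first assertion.

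Now let $f$ be oriented. We claim that no prime $q$ lies in $R$. If $2\in L$, then $2q\notin R$ by \eqref{eq:LR}, and so $q\notin R$ by (i). If $2\in C$ and $q$ is odd, then Lemma~\ref{lem:appell} with $k=2$ and $r=1$ gives $f(1,q)\equiv0\pmod q$, and again $q\notin R$.

Let $d\in C$ with $d\ge2$. By \eqref{eq:noties} we have $n!\,f(d^n,b)=\int t^{dn}\,d\mu_{1,b}$, so $\mu_{d,b}$ is the image of $\mu_{1,b}$ under $t\mapsto t^d$. Hence $j$ is left, central, or right for $f_d$ according as $dj$ is so for $f$, and a central $j$ has distribution function $t^j$. By (ii), $f_d$ is oriented. The claim, applied to $f_d$, gives $dq\notin R$ for all primes $q$. Together with the claim for $f$ and with \eqref{eq:LR}, this shows that $L\cup C$ is closed under multiplication by primes. Since it contains $1$, the set $R$ is empty.
\end{proof}

\subsection{The left parts}

Elements of size $1$ give no information about the order among the left parts, so we measure these against the smallest left part $a$. The bound of Lemma~\ref{lem:lcm} is too weak for Lemma~\ref{lem:polya}. We improve it with Lemma~\ref{lem:sep}, which removes the largest primes from the denominators.

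\begin{prop}\label{prop:left}
Let $a<b$. Suppose that $f(k,a)=0$ for all $k<a$, and that $f(b,a)=b/(a+b)$. Then $\mu_{a,b}$ has distribution function $1-(1-t)^{b/a}$.
\end{prop}

\begin{proof}
Replacing $f$ by $f_d$ with $d=\gcd(a,b)$, we may assume that $a$ and $b$ are coprime. If $a=1$, then $f(b,1)$ is not $0$, $1$, or $1/(b+1)$, and Propositions~\ref{prop:three} and~\ref{prop:center} give the result. So let $a\ge2$.

Put $s=1-t$ and $c_n=b+na$. The $n$th moment of $s$ is $w_n=n!\,f(b,a^n)$. Let $u_n=c_nw_n$, and let $d_n$ be the least common denominator of $u_0,\dots,u_n$. By Lemma~\ref{lem:lcm},
\begin{equation}\label{eq:power}
q^{v_q(d_n)}\le c_n\qquad\text{for every prime $q$.}
\end{equation}

Let $q>b$, and let $N$ be the integer with $1\le N<q$ and $q\mid c_N$. Write $c_N=kq$. Then $k\le a$, and $k$ is prime to $a$ because $kq\equiv b\pmod a$. Hence $k<a$, and Lemma~\ref{lem:sep} shows that $q$ divides $\nu_a(c_N,j)$ for all $j\ge1$. Now use \eqref{eq:rec}. For $i<N$, the number $w_i$ is $q$-integral. Then $u_N$ is $q$-integral, and therefore so is $qw_N$. In every later equation $w_N$ is multiplied by a multiple of $q$. By induction, $u_i$ and $w_i$ are $q$-integral for $N<i<N+q$. So $q$ can divide $d_n$ only if $n\ge N+q$, that is, only if $q\le c_n/(a+k)$.

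By \eqref{eq:power}, the primes up to $\sqrt{c_n}$ contribute $o(n)$ to $\log d_n$, and larger primes divide $d_n$ at most once. Each value of $k$ corresponds to one residue class of $q$ modulo $a$. The prime number theorem for progressions gives
\[
\log d_n\le\frac n{\varphi(a)}\sum_{\substack{1\le k<a\\ \gcd(k,a)=1}}\frac a{a+k}+o(n)\le\frac34n+o(n).
\]
For the second inequality, pair $k$ with $a-k$ and use
\[
\frac a{a+k}+\frac a{2a-k}=\frac{3a^2}{2a^2+k(a-k)}\le\frac32 .
\]

By \eqref{eq:power} we also have $v_2(d_n)=o(n)$, so Lemma~\ref{lem:polya} applies. It gives rational $A$ and $B$ with $w_n=A+Bb/c_n$ for large $n$. Put $\theta=b/a$. On $(0,1]$ the law of $s$ is then $A\delta_1+B\theta s^{\theta-1}ds$. In particular $A,B\ge0$, and $\mu_{a,b}$ has distribution function $A+B-Bs^\theta$ for $0\le t<1$.

It remains to find $A$ and $B$. By \eqref{eq:swap},
\[
J_n:=n!\,f(b^n,a)=\int_0^1(A+B-Bs^\theta)^n\,ds ,
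\]
and integration by parts gives $A^n=(1+n\theta)J_n-n\theta(A+B)J_{n-1}$. For each fixed $q$, Lemma~\ref{lem:lcm} with $a$ and $b$ exchanged gives $v_q(J_n)\ge-O(\log n)$. Hence $nv_q(A)\ge-O(\log n)$, and $A$ is an integer. Finally $w_1=A+Bb/(a+b)$ equals $b/(a+b)$ by hypothesis. So $A=0$ and $B=1$.
\end{proof}

The hypothesis on $f(b,a)$ will come from the following computation.

\begin{lemma}\label{lem:content}
Suppose that $a=\min S\ge2$, and let $m>a$. No integer $d\ge a$ divides all coefficients of $\p^S_a\p^S_m-\p^S_m\p^S_a$ in the basis $\{\h_\beta\}$.
\end{lemma}

\begin{proof}
Put $e_{c,k}=\lp_S(1^{c-k},k)$ for $k\le c$, and $e_{c,k}=0$ for $k>c$. By \eqref{eq:lp} we have $\lp_S(1^c)=1$, and so
\[
e_{c,c}=c,\qquad e_{c,k}=[c-k\in S]+[c-1\notin S]\,e_{c-1,k}\quad(k<c).
\]
In particular $e_{a,k}=k$ for $k\le a$. For $k\le m$, equation \eqref{eq:pS} shows that the coefficient of $\h_{(1^{a+m-k},k)}$ in the commutator is $\pm(e_{m,k}-e_{a,k})$.

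Suppose that $d\ge a$ divides all these numbers. Taking $k=m$ gives $d\mid m$. If $m-1\notin S$, then $m-1>a$, and $k=m-1$ gives $d\mid m-1$, which is impossible. So $m-1\in S$, and $e_{m,k}=[m-k\in S]$ for $k<m$. Now $k=2$ gives $d\mid 2-[m-2\in S]$, which forces $d=a=2$. Then $m$ is even and $m\ge4$. For $k=m-2$, the number $e_{m,k}=1$ is odd and $e_{2,k}\in\{0,2\}$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:exist}. For the other, let $f$ be admissible. The family $\{f^S\}$ is closed under reversal, so by Proposition~\ref{prop:right} we may assume that $f$ is oriented and $R$ is empty. We show that $f=f^S$ for $S=L$.

By \eqref{eq:noties}, $f(k,b)=0$ for $k\in C$ and $b\in S$. By \eqref{eq:vanish}, $f(\alpha)=0$ unless $\alpha=(\beta,\gamma)$, where the parts of $\beta$ lie in $S$ and those of $\gamma$ lie in $C$. In that case \eqref{eq:shuffle} gives $f(\alpha)=f(\beta)f(\gamma)$. Moreover $f(\gamma)=f^S(\gamma)$, by \eqref{eq:noties} and Lemma~\ref{lem:newton}. It remains to compare $f(\beta)$ with $f^S(\beta)$, and we may assume that $S$ is not empty.

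Let $a=\min S\ge2$. All $k<a$ lie in $C$, so $f(k,a)=0$ for these $k$. Call $b\in S$ \emph{regular} if $f(b,a)=b/(a+b)$. Then $a$ is regular. By Proposition~\ref{prop:left} (or Lemma~\ref{lem:random}(a) when $b=a$), if $b$ is regular and $T$ has law $\mu_{a,b}$, then $(1-T)^{1/a}$ has distribution function $t^b$. Hence \eqref{eq:noties} and Lemma~\ref{lem:newton} give $f(\beta)=f^S(\beta)$ whenever all parts of $\beta$ are regular.

Suppose that $m$ is the least element of $S$ that is not regular, and put $n=m+a$. If $f(\alpha)\ne f^S(\alpha)$, then $\alpha$ has at least two parts in $S$, one of which is at least $m$. So $f$ and $f^S$ agree on all compositions of size at most $n$, except for $(m,a)$ and $(a,m)$. By \eqref{eq:hx} we get $\p_k=\p^S_k$ for $k<n$. Since $f(a,m)+f(m,a)=1$ and $f^S(m,a)=m/n$, we also get
\[
\p_n-\p^S_n=\frac{nf(m,a)-m}{am}\bigl(\p^S_a\p^S_m-\p^S_m\p^S_a\bigr).
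\]
The left side lies in $\NS_\ZZ$. The scalar on the right is a nonzero rational number, and $0\le f(m,a)\le1$ shows that its absolute value is at most $1/a$. Its denominator in lowest terms is therefore at least $a$, and divides every coefficient of the commutator. This contradicts Lemma~\ref{lem:content}. So all elements of $S$ are regular, and $f=f^S$.
\end{proof}

\section{Integral bases and weaker hypotheses}\label{sec:integral}

\subsection{No basis is both integral and cointegral}

One might hope that giving up positivity would allow integer coefficients in both directions. It does not.

\begin{thm}\label{thm:both}
Let $\{P_\alpha\}$ be a quasisymmetric power sum basis with rational coefficients, and let $q$ be any prime. Then $q$ divides a denominator in the monomial expansion of some $P_\alpha$, or in the expansion of some $M_\beta$ in the $P_\alpha/z_\alpha$.
\end{thm}

\begin{proof}
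Suppose not. Put $n=q^2$ if $q$ is odd and $n=8$ if $q=2$, and let $e=v_q(n!)$. Thus $e=q+1$ or $e=7$, respectively. Let $\tau=(q,\dots,q)\vDash n$, so that $v_q(z_\tau)=e$. We claim that for $\alpha\vDash n$,
\[
v_q(z_\alpha)\le e-1\ \text{ if $\alpha_1=q$ and $\alpha\ne\tau$},\qquad v_q(z_\alpha)\le e-2\ \text{ if $\alpha_1>q$}.
\]
Indeed, if $i=\alpha_1$ occurs $m$ times in $\alpha$, then $z_\alpha$ divides $i^mm!\,(n-im)!$. For odd $q$, this product has valuation $q$ if $i=q$ and $m<q$. Its valuation is at most $m+(q-m-1)$ if $q<i<q^2$, and is $2$ if $i=q^2$. For $q=2$, the product is $1440$, $192$, or $96$ if $i=2$ and $m<4$. It is one of $360$, $36$, $96$, $32$, $30$, $12$, $7$, $8$ if $i>2$. This proves the claim.

Let $\kappa_\alpha$ be the coefficient of $M_{(n)}$ in $P_\alpha$. It is $q$-integral, and $\kappa_\tau=1$ by (Q2). Equation \eqref{eq:hx} reads
\[
\h_n=\sum_{\alpha\vDash n}\frac{\kappa_\alpha}{z_\alpha}\,\p_\alpha .
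\]
Take the coefficient of $\h_q\h_1^{n-q}$, which is $0$ on the left. By (Q2) we have $\<p_\lambda,\p_c\>=c\,\delta_{\lambda,(c)}$. Since $M_{(1^c)}$ is the elementary symmetric function $\sum_\lambda(-1)^{c-\ell(\lambda)}p_\lambda/z_\lambda$, the coefficient of $\h_1^c$ in $\p_c$ is $(-1)^{c-1}$. So the coefficient of $\h_q\h_1^{n-q}$ in $\p_\alpha$ is $0$ if $\alpha_1<q$, is $\pm q$ if $\alpha_1=q$, and is $q$-integral if $\alpha_1>q$. The term $\alpha=\tau$ has valuation $1-e$, and by the claim every other term has valuation at least $2-e$. Such a sum is not zero.
\end{proof}

\subsection{The hypotheses of the classification}

Theorem~\ref{thm:main} fails if its hypotheses are relaxed in any of the following ways.

\begin{example}[larger rings]
Let $A\ne\ZZ$ be a subring of $\RR$, so that $A\cap(0,1)$ is infinite. For $\epsilon_k\in A\cap[0,1]$, Lemma~\ref{lem:newton} gives a positive basis whose $\p_n$ have coefficients in $A$. With $\epsilon_1=0$ we get infinitely many values $f(1,2)=\frac23(1-\epsilon_2)$, while $f^S(1,2)$ takes only four. So $\ZZ$ is the only subring of $\RR$ for which the theorem holds.
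\end{example}

\begin{example}[without positivity]
Take $\p_3=\p_3^\varnothing+3(\h_{12}-\h_{21})$, and $\p_n=\p_n^\varnothing$ for $n\ne3$. These are primitive elements of $\NS_\ZZ$, so the function $f$ defined by \eqref{eq:hx} satisfies \eqref{eq:shuffle}. It is cointegral, and $f(1,2)=-\frac13$.
\end{example}

\begin{example}[without (Q1) or (Q3)]
The basis $P_\alpha=\Psi_{\alpha^r}$ has all the properties except (Q1). To drop (Q3), choose a set $S_n$ for each $n$, and define $\p_n$ by \eqref{eq:newton} with $\epsilon_k=[k\in S_n]$. Then $\p_n\in\NS_\ZZ$ has commutative image $p_n$, and $\h_n$ is a nonnegative combination of the $\p_\alpha$. By \cite[Proposition 4.1]{AWW}, which translates these properties through the pairing, the scaled dual basis is positive and satisfies (Q1) and (Q2). It is also cointegral. Here $nf(1,n-1)=[1\in S_n]+(n-1)[n-1\notin S_n]$. So the basis is none of the $\{\Psi^S_\alpha\}$ if $1\in S_3$ and $1\notin S_4$.
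\end{example}

\section{Future directions}

\subsection{Bounded degree}

The proof of Theorem~\ref{thm:main} uses all degrees at once, and the statement truncated at a fixed degree can fail. In Lemma~\ref{lem:newton}, take $\epsilon_3=1$, $\epsilon_4=\frac12$, and all other $\epsilon_k=0$. Then $\p_4\equiv\h_1^4\pmod2$, so $\p_1,\dots,\p_5$ lie in $\NS_\ZZ$. However, $f(1,4)=\frac25$ is not the value $f^S(1,4)$ for any $S$. We do not know whether such exceptions occur in arbitrarily large degree.

\subsection{Murnaghan--Nakayama rules}

By Theorem~\ref{thm:exist}, every $P$-partition generating function has integer coefficients in the basis $\Psi^S_\alpha/z_\alpha$. For $S=\varnothing$ these integers are described in \cite{AS,LW}. It would be interesting to extend those rules to all $S$. For skew Schur functions, such an extension would give a family of Murnaghan--Nakayama rules that all compute the same character values.

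\end{document}
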